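\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\gen}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Wr}{\operatorname{Wr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of solvable driftless diffusions]
{Darboux Transformations and Classification of Driftless Diffusions
Solvable by Combinations of Hypergeometric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
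Albanese and Kuznetsov classified the driftless diffusions whose
eigenfunctions are, up to a factor, a single hypergeometric function of a
variable independent of the spectral parameter. We classify a wider class.
An eigenfunction may be any combination of a hypergeometric function and its
derivative, and the argument, the coefficients and the parameters may all
depend algebraically on the spectral parameter. Their dependence on the state
variable is only assumed to be analytic. We prove that these diffusions are
exactly the Darboux transforms of three explicit families, and we give a
Wronskian formula for their volatility. The first family is the classical
one. None of the three can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following notion, which is made precise in
Definition \ref{def_solv}.

\begin{definition}
A diffusion is {\it solvable} if the eigenfunctions of its generator can be
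written as $h\cdot\big(p\,F(z)+q\,F_z(z)\big)$, where $F$ solves a Gaussian or
confluent hypergeometric equation, $h$ is arbitrary, and $z$, $p$, $q$ and the
parameters of the equation are algebraic in the eigenvalue $\lambda$.
\end{definition}

Albanese and Kuznetsov \cite{AK} settled the case in which $q=0$ and $z$ does
not depend on $\lambda$. Their processes correspond to the potentials of
Natanzon \cite{Na}; see also \cite{Mi,DW}. They also observed that every
diffusion becomes solvable if $z$ may depend on $\lambda$ in an arbitrary way.
We show that algebraic dependence still leads to an explicit classification:
{\it a driftless diffusion is solvable if and only if its generator is obtained
by finitely many Darboux transformations from one of three families of
operators}. The classification of \cite{AK} corresponds to the first family
with no Darboux transformation.

Darboux transformations \cite{Cr} are the standard source of solutions with
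$q\ne0$, and Kuznetsov and Yuan \cite{KY1} have constructed them for diffusion
processes. Converse theorems are known for operators with rational
coefficients. They cover monodromy-free operators \cite{DG,Ob,GM}, exceptional
orthogonal polynomials \cite{GGM} and rational extensions of the
Ornstein--Uhlenbeck process \cite{KY2}. The closest result to ours is that of
Combot \cite{Co}, who classified the rational Schr\"odinger potentials
solvable by what he calls rigid functions. The four forms of solution which he
obtains satisfy our definition. A general Natanzon potential, however, is not
rational or even algebraic. Further non-rational potentials with $q\ne0$ were
found by Ishkhanyan \cite{I1,I2,I3} and L\'opez-Ortega \cite{LO}. These are
special members of our second and third families respectively. We know of no
earlier classification which covers them.

In section \ref{s_back} we fix the notation and define solvability. In section
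\ref{s_models} we recall Darboux transformations, introduce the three families
and compute some Green functions.

In section \ref{s_prop} we prove that any two hypergeometric representations
of an irreducible equation are algebraically related, and that a change of
variables depending on $\lambda$ can be replaced by one which does not.

In section \ref{s_class} we prove two classification theorems. The first gives
the volatility of every solvable process. The second describes these processes
by transformations and shows that all three families are needed.

Appendix \ref{app} collects the facts on hypergeometric equations which we use.

\section{Background and the definition of solvability}\label{s_back}

Let $dY_t=\sigma(Y_t)dW_t$ on an open interval, where $\sigma$ is positive and
analytic. The Green function of $Y_t$ is the product of two solutions of
\begin{equation}\label{eq_Y}
\gen_Yf=\tfrac12\sigma^2(y)\,\partial_y^2f=\lambda f,
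\end{equation}
divided by their Wronskian. We therefore study \eqref{eq_Y}. By analytic
continuation it is enough to work on a small disc, which we shrink when
convenient. Constants and auxiliary functions may be complex.

A change of variables and conjugation by a function bring any second order
operator $\gen$ to the {\it canonical form} $L=\partial_x^2-V(x)$. The
eigenfunction equation becomes
\begin{equation}\tag{$E$}
\psi''=(\lambda+V(x))\psi .
\end{equation}
A prime always denotes $\partial_x$. If $\gen h=\rho h$, the passage to
$h^{-1}\gen h-\rho$, followed by a change of variables which removes the drift,
is a {\it stochastic transformation} \cite{AK}. We use this term at the level
of generators, with no positivity assumption on $h$ or $\rho$.

Let $\M$ be the algebraic closure of the field of meromorphic functions on the
disc, and put
\[
k=\overline{\C(\lambda)},\qquad \K=\overline{\M(\lambda)}.
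\]
Elements of $\K$ are called {\it algebraic in $\lambda$}. Finitely many of them
can always be regarded as analytic functions near a generic point
$(x,\lambda)$. The constants of $\partial_x$ in $\K$ form the field $k$.
Automorphisms of $\K$ over $\M(\lambda)$ commute with $\partial_x$, and they
induce all automorphisms of $k$ over $\C(\lambda)$.

Up to a factor in $F$, every Gaussian or confluent hypergeometric equation with
parameters in $k$ has the form
\begin{equation}\tag{$H$}
D^2F=S(z)F,\qquad D=A(z)\partial_z,\qquad A\in\{z(1-z),\ z,\ 1\},
\end{equation}
where $S\in k[z]$ and $\deg S\le2$. The Gauss, Kummer, Bessel, Weber and Airy
cases are listed in Appendix \ref{app}.

\begin{definition}\label{def_solv}
The process $Y_t$ is {\it solvable} if there are an equation $H$, functions
$z,p,q\in\K$ with $\partial_yz\ne0$, and a function $h(y,\lambda)$, such that
on some open set of $(y,\lambda)$ the solutions of \eqref{eq_Y} are
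\[
f=h\,\big(p\,F(z)+q\,F_z(z)\big),
\]
where $F$ runs through the solutions of $H$.
\end{definition}

We regard $E$ and $H$ as trace-free systems for $(\psi,\psi')$ and $(F,DF)$.
The second system is
\[
\partial_z\Phi=\A(z)\Phi,\qquad
\A=\frac1A\begin{pmatrix}0&1\\ S&0\end{pmatrix}.
\]
Two trace-free systems are {\it equivalent} over a differential field if an
invertible matrix $U$ over that field maps the solutions of one to those of the
other. Then $\det U$ is constant, and we normalize it to $1$.

A {\it presentation} $(H,z,U)$ of $E$ is an equivalence $U$ over $\K$ from $H$,
written in the variable $x$ by means of $z\in\K\setminus k$, to $E$. Comparing
Wronskians in Definition \ref{def_solv} shows that $h$ lies in $\K$ up to a
factor depending only on $\lambda$. Hence $Y_t$ is solvable if and only if $E$
has a presentation.

We call $H$ {\it Liouvillian} if $Dv+v^2=S$ has a solution algebraic over
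$k(z)$. Otherwise its differential Galois group is $SL_2$ \cite{Ko}, and $H$ is
irreducible over $\overline{k(z)}$. These properties are unchanged when the
algebraically closed field of constants is enlarged.

\begin{lemma}\label{l_sign}
Let two trace-free systems over a differential field $\mathcal F$ with
constants $k$ be irreducible and equivalent over $\overline{\mathcal F}$. Then
the equivalence is $U=\chi U_0$, where $\chi^2$ and the entries of $U_0$ lie in
$\mathcal F$.
\end{lemma}
\begin{proof}
By Schur's lemma every conjugate of $U$ over $\mathcal F$ equals $\pm U$. Take
for $\chi$ a nonzero entry of $U$.
\end{proof}

\section{Darboux transformations and model operators}\label{s_models}

\subsection{Darboux transformations}

If $Lh=\rho h$ and $v=h'/h$, then $L=(\partial_x+v)(\partial_x-v)+\rho$. The
{\it Darboux transform} of $L$ is $(\partial_x-v)(\partial_x+v)+\rho$. Up to
stochastic transformations this is the {\it duality}
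\[
\frac{d}{dm}\frac{d}{ds}\ \longmapsto\ \frac{d}{ds}\frac{d}{dm},
\]
which exchanges the scale function and the speed measure; see \cite{KY1}. The
equivalence of (ii) and (iii) in the next lemma is classical.

\begin{lemma}\label{l_darboux}
For operators $L_0$ and $L$ in canonical form the following are equivalent:
\begin{itemize}
\item[(i)] their eigenfunction equations are equivalent over $\K$;
\item[(ii)] $L\PP=\PP L_0$ for a nonzero differential operator $\PP$
independent of $\lambda$;
\item[(iii)] $L$ is obtained from $L_0$ by finitely many Darboux
transformations.
\end{itemize}
\end{lemma}
\begin{proof}
Assume (i). Let $\Psi_0,\Psi$ be the fundamental matrices equal to the identity
at a generic point $x_0$. They are entire in $\lambda$, and
$U(x,\lambda)=\Psi\,U(x_0,\lambda)\Psi_0^{-1}$. Choose $c\in k$ so that the sum
of the branches of $cU(x_0,\cdot)$ is a nonzero polynomial matrix $C(\lambda)$.
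Then $\Psi C\Psi_0^{-1}$ is entire in $\lambda$. As a sum of branches of $cU$,
it is also algebraic in $\lambda$, so it is a polynomial. Its first row
$\sum_j(a_j(x),b_j(x))\lambda^j$ is nonzero, since it determines the second row
by differentiation. The operator $\PP=\sum_j(a_j+b_j\partial_x)L_0^j$ is thus
nonzero, and $L\PP-\PP L_0$ annihilates every eigenfunction of $L_0$. This
gives (ii).

Assume (ii). If $\PP$ has order zero, then it is constant and $L=L_0$.
Otherwise $\ker\PP$ is invariant under $L_0$ and contains an eigenfunction $h$.
Then $\PP=\PP_1(\partial_x-h'/h)$ and $L\PP_1=\PP_1L_1$, where $L_1$ is the
corresponding Darboux transform of $L_0$. Induction gives (iii).

Finally, $\partial_x-h'/h$ is a bijection between the two spaces of
eigenfunctions for $\lambda\ne\rho$. So (iii) implies (i).
\end{proof}

\subsection{The three families}

\begin{definition}\label{def_models}
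A {\it model operator} is an operator
\begin{equation}\label{eq_model}
\gen=\frac1{R_2}\Big[(D+B)\frac1{R_1}(D-B)-R_3\Big],\qquad D=A(z)\partial_z,
\end{equation}
with $A\in\{z(1-z),z,1\}$, from one of the following families.
\begin{itemize}
\item[I.] $R_1=1$ and $B=0$, while $R_2\ne0$ and $R_3$ are polynomials of
degree at most two.
\item[II.] $R_1=z-a$, $R_2$ is a polynomial of degree one, and $B,R_3$ are
polynomials of degree at most one. The numbers $B(a)$, $R_2(a)$, $R_3(a)$ are
not all zero.
\item[III.] $A\ne1$, and
\[
R_1=N(\sqrt z),\quad R_2=N(-\sqrt z),\quad B=\gamma\sqrt z,\quad
R_3=-\lambda_0R_2,
\]
where $N(t)=n_0+n_1t+n_2t^2$ is nonzero and $(\gamma,n_1)\ne(0,0)$.
\end{itemize}
In each case $R=R_1R_2$ is a polynomial in $z$ of degree at most two.
\end{definition}

The canonical form of $\gen$ is reached by
\begin{equation}\label{eq_can}
dx=\frac{\sqrt R}{A}\,dz,\qquad \psi=(R_2/R_1)^{1/4}f .
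\end{equation}

\begin{lemma}\label{l_models}
For all but finitely many $\lambda$, the solutions of $\gen f=\lambda f$ are
expressed as follows through the solutions $F$ of $D^2F=SF$. Put
$Q=\lambda R_2+R_3$.
\begin{itemize}
\item[I.] $S=Q$ and $f=F$.
\item[II.] Let $\omega^2$ be the coefficient of $z^2$ in $B^2+R_1Q$. Put
$\kappa=\omega+\partial_zB$, $\beta=\kappa R_1-B$ and $c=Q(a)+2\kappa B(a)$.
Then
\[
S=B^2+R_1Q+\omega A,\qquad f=(D-\beta)F .
\]
\item[III.] Put $\mu=\sqrt{\lambda-\lambda_0}$,
$\beta=\mu(n_0+n_2z)-A/(4z)$ and $c=\gamma-n_1\mu$. Then
\[
S=\beta^2+D\beta+(\gamma^2-n_1^2\mu^2)z,\qquad
f=cz^{1/4}F+z^{-1/4}(D-\beta)F .
\]
\end{itemize}
In all cases $S=\lambda R+O(\sqrt\lambda)$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Case I is immediate. In general $\gen f=\lambda f$ is the system
\begin{equation}\label{eq_sys}
(D-B)f=R_1g,\qquad (D+B)g=Qf .
\end{equation}
In case II the polynomial $Q+2\kappa B-\kappa^2R_1$ has degree zero by the
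choice of $\kappa$, so it equals $c$. With $F=g+\kappa f$ the system becomes
\[
(D-\beta)F=cf,\qquad (D+\beta)f=R_1F .
\]
In case III put $F=z^{-1/4}(f+g/\mu)$ and $\tilde F=z^{1/4}(f-g/\mu)$. The
system becomes
\[
(D-\beta)F=c\tilde F,\qquad (D+\beta)\tilde F=(\gamma+n_1\mu)zF .
\]
In both cases $c$ is a nonzero element of $k$ by Definition \ref{def_models}.
Eliminating the second unknown and rescaling $f$ gives the formulas.
\end{proof}

In the notation of Appendix \ref{app}, family III has the following parameters
in the Gauss case and in the Kummer case respectively:
\begin{gather}
\theta_0=2n_0\mu-\tfrac12,\quad \theta_\infty=2n_2\mu-\tfrac12,\quad
\tfrac14\theta_1^2=\big((n_0+n_2)^2-n_1^2\big)\mu^2+\gamma^2,\label{eq_IIIG}\\
\theta=2n_0\mu-\tfrac12,\quad \omega=n_2\mu,\quad
\omega(\nu-\tfrac12)=(2n_0n_2-n_1^2)\mu^2+\gamma^2 .\label{eq_IIIK}
\end{gather}

\begin{remark}
Family I is the class of \cite{Na,Mi,AK}. Family II with $R_2$ proportional to
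$R_1$ and $B=0$ has $V=R_3/R_2$. For $A=1$, $z$ and $z(1-z)$ this includes the
potentials of \cite{I1}, \cite{I2} and \cite{I3}. Family III with constant $N$
includes the potentials of \cite{LO}. A splitting of the coefficient of
$\lambda$ into two factors, like our $R=R_1R_2$, is also central in \cite{GM}.
\end{remark}

\subsection{Green functions}

Take a model operator of family II or III with $A=z(1-z)$, $R_3=0$, $B$ real,
and $R_1,R_2>0$ on $[0,1]$. Put $w=\exp\int 2B\,dz/A$. Then
$w^{-1/2}\gen w^{1/2}$ generates the diffusion on $(0,1)$ with
\begin{equation}\label{eq_sm}
ds=\frac{R_1}{Aw}\,dz,\qquad dm=\frac{R_2w}{A}\,dz .
\end{equation}
In the variable $x$ it lives on the whole line and has bounded drift, so both
boundaries are natural.

Let $\lambda>0$ and $\theta_1>0$. Take $\theta_0>0$ in family II, and
$\theta_0$ as in \eqref{eq_IIIG} with $\mu>0$ in family III. Put
$a_\pm=(1+\theta_0+\theta_1\pm\theta_\infty)/2$ and
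\begin{align*}
F^+&=z^{\theta_0/2}(1-z)^{\theta_1/2}\,{}_2F_1(a_+,a_-;1+\theta_0;z),\\
F^-&=z^{\theta_0/2}(1-z)^{\theta_1/2}\,{}_2F_1(a_+,a_-;1+\theta_1;1-z).
\end{align*}
The corresponding functions $f^+$ and $f^-$ of Lemma \ref{l_models} are the
small solutions at $0$ and at $1$. Gauss's connection formula gives
\[
F^-DF^+-F^+DF^-=\frac{\Gamma(1+\theta_0)\Gamma(1+\theta_1)}
{\Gamma(a_+)\Gamma(a_-)} .
\]
The substitutions in the proof of Lemma \ref{l_models} multiply this Wronskian
by $-C$, where $C=c$ in family II and $C=2\mu c$ in family III. So for
$z_1\le z_2$ the Green function with respect to $dm$ is
\begin{equation}\label{eq_green}
G(\lambda,z_1,z_2)=-\frac{\Gamma(a_+)\Gamma(a_-)}
{C\,\Gamma(1+\theta_0)\Gamma(1+\theta_1)}\,
\frac{f^+(z_1)f^-(z_2)}{\sqrt{w(z_1)w(z_2)}} .
\end{equation}
At exceptional values of $\lambda$ it is understood by continuity.

\section{Properties of presentations}\label{s_prop}

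\subsection{Expansions in the spectral parameter}

For $\lambda_0\in\C\cup\{\infty\}$ we can embed $\K$ in the field $\hat\K$ of
Puiseux series at $\lambda_0$ with coefficients in $\M$. The symbol $O(\cdot)$
refers to the order of such a series. Let $\mathfrak D$ be the Lie algebra of
all derivations of $\M$ over $\C$. They extend uniquely to derivations of $\K$
which annihilate $\lambda$, and they act on $\hat\K$ coefficientwise. Thus
$\xi g=O(g)$ for $\xi\in\mathfrak D$, and in particular $g'/g=O(1)$.

If $W\in\hat\K$ has a pole, then $u'+u^2=W$ has exactly two solutions in
$\hat\K$. They satisfy $u=\pm\sqrt W+O(1)$ and are the fixed points of the
contractions $u\mapsto\pm\sqrt{W-u'}$.

\begin{lemma}\label{l_growth}
For every presentation and every embedding, $S(z)z'^2/A(z)^2$ is $O(1)$ if
$\lambda_0$ is finite, and is $\lambda+O(\sqrt\lambda)$ if $\lambda_0=\infty$.
\end{lemma}
\begin{proof}
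Put $\kappa=z'/A(z)$. The function $\phi=\kappa^{-1/2}F(z)$ satisfies
$\phi''=(\kappa^2S+O(1))\phi$. So it suffices to show that if the equations
$\phi''=W_1\phi$ and $\phi''=W_2\phi$ are equivalent and $W_1$ has a pole, then
$W_2=W_1+O(\sqrt{W_1})$. Let the equivalence be $\phi\mapsto a\phi+b\phi'$, and
let $u_1'+u_1^2=W_1$. Then $g=a+bu_1\ne0$, and
$u_2=u_1+g'/g=\pm\sqrt{W_1}+O(1)$ satisfies $u_2'+u_2^2=W_2$.
\end{proof}

Now let $\lambda_0=\infty$, and let $u_\pm=\pm\sqrt\lambda+O(1)$ be the
solutions of $u'+u^2=\lambda+V$. They are interchanged by
$\sqrt\lambda\mapsto-\sqrt\lambda$. If both lie in $\K$, then $E$ is
{\it reducible} over $\K$. Otherwise neither does, and $E$ is
{\it irreducible}.

The next lemma differentiates along auxiliary derivations, an idea which goes
back to Ax \cite{Ax}.

\begin{lemma}\label{l_rigid}
Let $(H,z,U)$ be a presentation of $E$.
\begin{itemize}
\item[(i)] $E$ is reducible if and only if $H$ is Liouvillian.
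\item[(ii)] Let $E$ be irreducible and let $(\tilde H,\tilde z,\tilde U)$ be
another presentation. Then $\tilde z$ and the entries of $\tilde U^{-1}U$ are
algebraic over $k(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
For a derivation $\xi$ of $\K$ over $k$ put
\[
\nabla_\xi=U\circ\big(\xi-\xi(z)\A(z)\big)\circ U^{-1}.
\]
Then $[\nabla_\xi,\nabla_\eta]=\nabla_{[\xi,\eta]}$, and $\nabla_{\partial_x}$
is the system $E$. The vectors $e_\pm=(1,u_\pm)^T$ satisfy
$\nabla_{\partial_x}e_\pm=-u_\pm e_\pm$. For $\xi\in\mathfrak D$ let $b(\xi)$
be the coefficient of $e_-$ in $\nabla_\xi e_+$. Since $\xi g=O(g)$, we have
$b(\xi)=O(\lambda^j)$ with $j$ independent of $\xi$. The commutation relation
gives
\[
b([\partial_x,\xi])=b(\xi)'+(u_+-u_-)\,b(\xi).
\]
If $b(\xi)\ne0$, each bracket with $\partial_x$ multiplies its size by
$\sqrt\lambda$, which contradicts the bound. So $\nabla_\xi$ preserves the line
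of $e_+$, and likewise that of $e_-$, for all $\xi\in\mathfrak D$.

Any finite subset of $\K$ is algebraic over $k(t_1,\dots,t_r)$ for some
algebraically independent $t_i\in\M$, and each $\partial/\partial t_i$ extends
to an element of $\mathfrak D$. So on such a subset every derivation over $k$
agrees with a $\K$-linear combination of elements of $\mathfrak D$.

(i) If $H$ is Liouvillian, then $E$ is clearly reducible. If $E$ is reducible,
then $U^{-1}e_+$ is proportional to $(1,v)^T$ with $v\in\K$, because the line
of $(0,1)^T$ is not invariant for $H$. Invariance of the line means that
$\xi v=\xi(z)(S-v^2)/A$. This holds for $\xi\in\mathfrak D$, hence for all
derivations over $k$. Every derivation over $k(z)$ thus annihilates $v$. So $v$
is algebraic over $k(z)$, and $Dv+v^2=S$.

(ii) For $\xi\in\mathfrak D$ the difference $\tilde\nabla_\xi-\nabla_\xi$ is a
trace-free matrix over $\K$ with eigenvectors $e_\pm$. It vanishes, since
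otherwise $u_\pm\in\K$. For $C=\tilde U^{-1}U$ this says that
\begin{equation}\label{eq_flat}
\xi C=\xi(\tilde z)\tilde\A(\tilde z)\,C-\xi(z)\,C\A(z),
\end{equation}
and again this extends to all derivations over $k$. Suppose that $\tilde z$ is
transcendental over $k(z)$. Complete $z,\tilde z$ to a transcendence basis and
take $\xi=\partial/\partial\tilde z$. Then $C$ is an algebraic fundamental
matrix of $\tilde H$ over a larger field of constants. This is impossible, as
$\tilde H$ is not Liouvillian. So $\tilde z$ is algebraic over $k(z)$. By
\eqref{eq_flat} every derivation over $k(z)$ now annihilates $C$.
\end{proof}

\subsection{The reducible case}

\begin{lemma}\label{l_red}
If $E$ is reducible and has a presentation, then $E$ is equivalent over $\K$ to
$\psi''=(\lambda-\lambda_0)\psi$ for some $\lambda_0\in\C$.
\end{lemma}
\begin{proof}
By Lemma \ref{l_rigid}, $H$ is Liouvillian. By \cite{Ko}, either all its
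solutions are algebraic, or $Dv+v^2=S$ has a solution $v$ of degree at most two
over $k(z)$. In the second case the field $k(z,v)$ is branched only over
singular points of $H$. There are at most three of these, so the field has
genus zero. In both cases $H$ has a solution with
$\log F=g_0+\sum\alpha_j\log g_j$, where $\alpha_j\in k$ and the $g_j$ are
algebraic over $k(z)$. Hence one of $u_\pm$ has the form
\begin{equation}\label{eq_elem}
u=\Big(g_0+\sum\alpha_j\log g_j\Big)',\qquad g_j\in\K,\quad \alpha_j\in k .
\end{equation}

All conjugates of $u$ over $\M(\lambda)$ solve the same Riccati equation, so
$u$ has degree two. Fix a generic $x_0$. The compact Riemann surface $\Sigma$
of $u(x_0,\cdot)$ is a double cover of the $\lambda$-sphere, branched at
$\infty$. Let $\psi$ solve $E$ with $\psi(x_0)=1$ and $\psi'(x_0)=u(x_0,\cdot)$.
Fix $x\ne x_0$ near $x_0$. Then $\psi$ is meromorphic on
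$\Sigma\setminus\{\infty\}$, and near $\infty$
\[
\log\psi=\int_{x_0}^xu\,dx=(x-x_0)\sqrt\lambda+O(1)
\]
for one choice of the root. So $d\log\psi$ is a meromorphic differential on
$\Sigma$, with a double pole at $\infty$ and at most simple poles elsewhere.

By \eqref{eq_elem}, $\log\psi=\phi_0+\sum\beta_j\log\phi_j$ with
$\phi_j,\beta_j\in k$. We may assume that no nontrivial $\C$-linear combination
of the $\log\phi_j$ lies in $k$. By Ostrowski's theorem \cite{Os} these
logarithms are then algebraically independent over $k$. Since
$\partial_\lambda\log\psi\in k$, the $\beta_j$ are constant. Take the trace from
a cover of $\Sigma$, of degree $d$, on which all $\phi_j$ are defined. We find
that $d\cdot d\log\psi$ and $d(\operatorname{Tr}\phi_0)$ differ by a
differential with at most simple poles. So $\operatorname{Tr}\phi_0$ has
exactly one pole on $\Sigma$, and that pole is simple.

Therefore $\Sigma$ is a sphere with coordinate $\mu=\sqrt{\lambda-\lambda_0}$.
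The function $e^{-\mu(x-x_0)}\psi$ is rational in $\mu$ and bounded at
$\infty$, and its poles are bounded by those of $u(x_0,\cdot)$. So it lies in
$\M(\mu)$. Together with its conjugate under $\mu\mapsto-\mu$, it gives the
required equivalence.
\end{proof}

\subsection{Changes of variables depending on $\lambda$}

\begin{theorem}\label{t_indep}
If $E$ is irreducible and has a presentation, then it has one with $z\in\M$.
\end{theorem}

The proof needs two auxiliary results. The first disposes of the Gauss
equation.

\begin{lemma}\label{l_gauss}
If $E$ is irreducible and $(H,z,U)$ is a presentation with $A=z(1-z)$, then
$z\in\M$.
\end{lemma}
\begin{proof}
Suppose that $\partial_\lambda z\ne0$. Choose a generic point
$(x_0,\lambda_*)$, and put $z_*=z(x_0,\lambda_*)$. The equation $H_*$ obtained
by setting $\lambda=\lambda_*$ in $H$ is not Liouvillian. Indeed, for all but
countably many $\lambda_*$ this substitution is an embedding of the field
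generated by the coefficients of $S$. Let $k_0\subset\C$ be a countable
algebraically closed field containing $z_*$ and the coefficients of $H_*$.

Fix $x$ near $x_0$. The functions $z_1=z(x_0,\cdot)$ and $z_2=z(x,\cdot)$ are
nonconstant elements of $k$. Let $\Phi(z,\lambda)$ be the fundamental matrix of
$H$ equal to the identity at $z_*$. With $\Psi$ as in Lemma \ref{l_darboux},
\[
\Phi(z_2,\lambda)\Phi(z_1,\lambda)^{-1}
=U(x,\lambda)^{-1}\Psi(x,\lambda)U(x_0,\lambda).
\]
Choose a punctured algebraic curve $X$ over the $\lambda$-plane on which $z_1$,
$z_2$, $S$, $U(x,\cdot)$ and $U(x_0,\cdot)$ are regular and $z_i\ne0,1$. The
right side is single valued on $X$. Continuation along a loop $\delta$ in $X$
multiplies $\Phi(z_i,\lambda)$ on the right by the monodromy matrix
$M_i(\lambda)$ of $H$ along $z_i(\delta)$. Hence $M_1(\lambda)=M_2(\lambda)$.

Setting $\lambda=\lambda_*$ in this equality, we see that
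$C=\Phi(z_2,\lambda_*)\Phi(z_1,\lambda_*)^{-1}$ is single valued on $X$. Since
$H_*$ has only regular singularities, the entries of $C$ lie in
$k=\overline{\C(z_1)}$.

Let $\A_*$ be the matrix of $H_*$. For a derivation $\xi$ of $k$ over $k_0$ put
\[
\Omega(\xi)=C^{-1}\circ\big(\xi-\xi(z_2)\A_*(z_2)\big)\circ C
-\big(\xi-\xi(z_1)\A_*(z_1)\big).
\]
This is a trace-free matrix, and $\Omega(\partial_{z_1})=0$. Let $\xi$ extend a
derivation of $\C$ over $k_0$, with $\xi z_1=0$. Then $\xi$ commutes with
$\partial_{z_1}$, so $\Omega(\xi)$ commutes with $\partial_{z_1}-\A_*(z_1)$. By
Schur's lemma $\Omega(\xi)=0$. By linearity $\Omega$ vanishes on all
derivations over $k_0$. This is \eqref{eq_flat} over $k_0$, and the argument
following that equation shows that $z_2$ is algebraic over $k_0(z_1)$.

Evaluating the irreducible relation between $z_1$ and $z_2$ at $\lambda_*$
gives $z(x,\lambda_*)\in k_0$. This holds for all $x$ near $x_0$, which is
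impossible because $k_0$ is countable and $z'\ne0$.
\end{proof}

For the confluent equations we use reduction modulo a prime. The $p$-curvature
of a connection in characteristic $p$ is
$\Pi(\xi)=\nabla_\xi^p-\nabla_{\xi^p}$. It is linear over the function field,
it commutes with $\nabla$, and $\Pi(g\xi)=g^p\Pi(\xi)$; see \cite[\S5]{Ka}.

\begin{lemma}\label{l_kummer}
Let $H_1,H_2$ be non-Liouvillian Kummer equations with $\omega=1$, in variables
$z_1$ and $z_2\in\overline{k(z_1)}\setminus k$. If they are equivalent over
$\overline{k(z_1)}$, then $z_2=\pm z_1$.
\end{lemma}
\begin{proof}
Put $D_i=z_i\partial_{z_i}$ and write $D_1=gD_2$. We claim that there are
polynomials $T_i(z)=z^2+a_iz+b_i$ over $k$ with
\begin{equation}\label{eq_TT}
T_1(z_1)=g^2\,T_2(z_2).
\end{equation}
This is a finite linear system for the $a_i$ and $b_i$. All the data are
defined over a finitely generated subring of $k$. If the system had no
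solution, it would have none modulo all maximal ideals in a dense open set.

Take such a reduction, in which the curve remains geometrically irreducible,
$dz_i\ne0$, and the equivalence persists. Since $D_i^p=D_i$, the $p$-curvature
$\Pi_i$ of $H_i$ along $D_i$ is a polynomial matrix in $z_i$. In the
coordinates $(F,D_iF/z_i)$ the connection is $D_i-z_iJ+O(1)$ as $z_i\to\infty$,
where $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So
$-\det\Pi_i$ is monic of degree $2p$. It is annihilated by $D_i$, and hence
equals $T_i(z_i)^p$ with $T_i$ monic and quadratic. As $\Pi_1$ is conjugate to
$g^p\Pi_2$, equation \eqref{eq_TT} holds in the reduction. This proves the
claim.

Pass to a smooth projective curve over $k$ on which $z_i$ and
$s_i=\sqrt{T_i(z_i)}$ are defined. For suitable signs, \eqref{eq_TT} says that
$s_1dz_1/z_1$ and $s_2dz_2/z_2$ are the same differential $\eta$. The
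differentials
\begin{equation}\label{eq_log}
\eta-ds_i=\frac{a_iz_i+2b_i}{2T_i(z_i)}\,\eta
\end{equation}
have at most simple poles. So $d(s_1-s_2)$ has at most simple poles, and
$s_1-s_2$ is constant. In particular $z_1$ and $z_2$ have the same polar
divisor, and the two differentials \eqref{eq_log} coincide.

If $b_i=0$, then $\eta$ has no simple poles. If $b_i\ne0$, its simple poles are
the zeros of $z_i$, with residue $\pm e\sqrt{b_i}$ at a zero of order $e$. So
either $b_1b_2\ne0$ or $b_1=b_2=0$. In the first case the zero divisors of
$z_1$ and $z_2$ are proportional and have the same degree, so $z_2/z_1$ is
constant. In the second case \eqref{eq_log} gives $a_1z_2=a_2z_1$. Then either
$z_2/z_1$ is constant, or $a_1=a_2=0$ and $s_i=\pm z_i$.

Since $s_1-s_2$ is constant, we obtain $z_2=\pm z_1+c$ in every case. If
$c\ne0$, then $H_2$ is regular at $z_1=0$. By Lemma \ref{l_sign} the monodromy
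of $H_1$ at $0$ is then scalar, contrary to \ref{a_liou}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_indep}]
By Lemma \ref{l_gauss} and the substitutions in \ref{a_subs}, we may assume
that $H$ is a Kummer equation with $\omega=1$. It is not Liouvillian. Every
automorphism $\tau$ of $\K$ over $\M(\lambda)$ gives another presentation
$(H^\tau,z^\tau,U^\tau)$. Lemmas \ref{l_rigid} and \ref{l_kummer} show that
$z^\tau=\pm z$. Thus $z^2\in\M(\lambda)$.

{\it Step 1.} Let $K=k\M$. Suppose that $z\notin K$. Then some $\tau$ fixes $k$
and sends $z$ to $-z$, so the Kummer equations with parameters $(\theta,\nu)$
and $(\theta,-\nu)$ are equivalent. By Lemma \ref{l_exp}, either $\nu\in\Z$, or
both $\nu$ and $\theta$ lie in $\frac12+\Z$. The latter is excluded by
\ref{a_liou}. By \ref{a_cont} we can make $\nu=0$, and then $H$ is a Bessel
equation in $z^2/4$. So in all cases we may assume that
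\[
z\in K,\qquad z^2\in\M(\lambda),\qquad A=z,\qquad
S=\alpha z^2+\nu z+\tfrac14\theta^2,
\]
where either $\alpha=1$, or $\alpha=0$, $\nu=1$ and $z\in\M(\lambda)$.

{\it Step 2.} Call a place of $K$ over $\M$ {\it moving} if $\lambda$ takes a
nonconstant value $g\in\M$ there. Near a generic point of the curve
$\lambda=g(x)$ the elements of $K$ are meromorphic, and for fixed $\lambda$ the
function $\lambda-g(x)$ is a local coordinate in $x$. The equation $E$ is
regular there. By Lemma \ref{l_sign} the solutions $F(z)$ have at most power
growth and scalar monodromy at such a point. Hence $z$ has no moving pole. At a
moving zero of order $e$, the $e$-th power of the monodromy of $H$ at $0$ is
scalar.

If $z$ has no moving zero, then the zeros and poles of $z^2\in\M(\lambda)$ lie
at constant values of $\lambda$. So $z=\kappa\zeta$ with $\kappa\in k$ and
$\zeta\in\M$, and we take $\zeta$ as the new variable.

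{\it Step 3.} Suppose that $z$ has a moving zero. Then the monodromy of $H$ at
$0$ has finite order $d$ modulo scalars, and $d\ge2$ by \ref{a_liou}. We have
$\theta\in\frac1d\Z\setminus\Z$, and $d$ divides the order of each moving zero.

The average of the conjugates of $(\alpha z+\nu)z'^2/z$ over $\M(\lambda)$ is
\[
\Theta=(\alpha z+\bar\nu)\,z'^2/z\in\M(\lambda),\qquad \bar\nu\in k .
\]
It has no moving poles. Since $\theta z'/z=O(1)$, Lemma \ref{l_growth} shows
that it has no poles at constant finite $\lambda$, and that it is
$\lambda+O(\sqrt\lambda)$ at infinity. So $\Theta-\lambda\in\M$. In particular
$\Theta$ has just one zero, which is simple.

At a moving zero of $z$ of order $e$, the order of $\Theta$ is $e-2$ if
$\bar\nu\ne0$, and $2e-2$ otherwise. Hence $\bar\nu\ne0$ and $e=d\in\{2,3\}$.
Moreover $z'$ has no other moving zeros. Put $t=z^{1/d}$. Then $t'^{\,2d}$ is a
constant multiple of $z'^{\,2d}/z^{2d-2}\in\M(\lambda)$, which has no moving
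zeros or poles. So $t'/\kappa\in\M$ for some $\kappa\in k$. Fixing $\lambda$ in
$t/\kappa$ gives a primitive $\zeta\in\M$ of $t'/\kappa$. Therefore
\[
t=\kappa(\zeta-c),\qquad c\in k,
\]
and $c\notin\C$ because $t$ has a moving zero.

If $d=2$, then $\alpha=1$ by \ref{a_liou}. By \ref{a_cont} we can make
$\theta=\frac12$. Then $H$ is a Weber equation in $t$, and hence in $\zeta$.

If $d=3$, then $\Theta=9t(\alpha t^3+\bar\nu)t'^2$. Suppose that $\alpha=1$.
The only zero of $\Theta$ is a zero of $t$, so
$t^3+\bar\nu=\kappa^3\prod_{j=1}^3(\zeta-c_j)$ has no moving zero. Then all
$c_j$ lie in $\C$, and so does their mean $c$, a contradiction. Thus
$\alpha=0$. By \ref{a_cont} we can make $\theta=\pm\frac13$. Then $H$ is an
Airy equation in $t$, and hence in $\zeta$.
\end{proof}

\section{Classification of driftless diffusion processes}\label{s_class}

\begin{theorem}\label{t_first}
{\bf First classification theorem.} A driftless process $Y_t$ is solvable if
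and only if, on some subinterval, its volatility is given by
\begin{equation}\label{eq_main}
\sigma^2(y)=\frac{2A(z)^2}{R(z)}\Big(\frac{dy}{dz}\Big)^2,\qquad
y=\frac{\Wr(h_1,\dots,h_n,f_2)}{\Wr(h_1,\dots,h_n,f_1)} .
\end{equation}
Here $A$ and $R$ belong to a model operator $\gen$ of family {\rm I}, {\rm II}
or {\rm III}, $n\ge0$, and $h_1,\dots,h_n,f_1,f_2$ are linearly independent
functions of $z$ which $\gen$ maps into the span of $h_1,\dots,h_n$.
\end{theorem}

The $h_i$ and $f_j$ are generalized eigenfunctions of $\gen$. So they are
obtained from the functions in Lemma \ref{l_models} by taking linear
combinations, derivatives in $\lambda$ and limits. For family I and $n=0$,
formula \eqref{eq_main} is the formula of \cite{AK}.

The remaining ingredient of the proof is the determination of $S$.

\begin{lemma}\label{l_three}
If $E$ is irreducible and has a presentation, then $E$ is equivalent over $\K$
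to the eigenfunction equation of a model operator in canonical form.
\end{lemma}
\begin{proof}
By Theorem \ref{t_indep} we take $z\in\M$. The functions $1,z,z^2$ are linearly
independent over $\C$. So Lemma \ref{l_growth} shows that the coefficients of
$S$ have no poles at finite $\lambda$, and that on every branch at infinity
\begin{equation}\label{eq_lead}
S=\lambda A^2/z'^2+O(\sqrt\lambda).
\end{equation}
This remains true after each modification of $H$ below. Note that an element of
$\C(\lambda)$ which has no finite poles and is $O(\lambda)$ is affine in
$\lambda$.

{\it Step 1.} We use \ref{a_cont} and \ref{a_subs} to remove some cases. A
Bessel equation is replaced by a Kummer equation. A Kummer equation with
$\theta\in\frac12+\Z$ is replaced by a Weber equation. A Gauss equation has a
nonconstant exponent by \eqref{eq_lead}, and at most one exponent in
$\frac12+\Z$ by \ref{a_liou}. If it has one, we arrange that $\theta_0=\frac12$
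and that $\theta_\infty$ is nonconstant, and pass to
$(\theta_1,\theta_1,2\theta_\infty)$. Now $H$ is a Gauss, Kummer, Weber or Airy
equation, and no exponent $\theta$ or $\theta_i$ lies in $\frac12+\Z$.

{\it Step 2.} By Lemma \ref{l_rigid}, $H$ is equivalent over $\overline{k(z)}$
to $H^\tau$ for every automorphism $\tau$ of $k$ over $\C(\lambda)$. We apply
Lemma \ref{l_exp}.

For each exponent it gives $\theta^\tau=\pm\theta+\ell(\tau)$ with
$\ell(\tau)\in\Z$. If $\theta$ is constant, then $\ell(\tau)\in\{0,2\theta\}$
is even by Step 1, and we put $r=0$. If $\theta$ is nonconstant, then
$\theta\notin\C(\lambda)$, since it has no finite poles and is
$O(\sqrt\lambda)$. As $\theta$ has finitely many conjugates, none of them is a
nontrivial translate of $\theta$. So its conjugates are $\theta$ and
$2r-\theta$, with $2r\in\Z$. In both cases
\[
\theta=r+\eta,\qquad \eta^2\ \text{is affine in }\lambda .
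\]
Modulo $2$, the integer $\ell(\tau)$ is $0$ if $\tau$ fixes $\eta$, and is $2r$
otherwise. We write $r_i,\eta_i$ in the Gauss case and $r_0,\eta_0$ in the
Kummer case.

In the Kummer and Weber cases $\omega^\tau=\epsilon\omega$ and
$\nu^\tau=\epsilon\nu+\ell_\infty(\tau)$, with $\epsilon=\pm1$. The same
argument gives a number $r_\infty\in\frac12\Z$ such that $\omega^2$ and
$\omega(\nu-r_\infty)$ are invariant under all $\tau$. Here $r_\infty=0$ if
$\omega$ is constant, and $\ell_\infty(\tau)=(1-\epsilon)r_\infty$. Put
$\eta_\infty=\omega$. In the Kummer case both invariants are affine in
$\lambda$. In the Weber case $r_\infty\in\Z$, and $S-r_\infty\omega$ is
invariant, hence affine in $\lambda$. In the Airy case $S$ itself is invariant,
so we are in family I.

In the Gauss and Kummer cases the sum of the integers $\ell_i(\tau)$ is even.
For each $\lambda_0$, some $\tau$ changes the sign of
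$\sqrt{\lambda-\lambda_0}$ and fixes $\sqrt{\lambda-\lambda_1}$ for all
$\lambda_1\ne\lambda_0$. This leaves two possibilities. Either all $r_i$ are
integers, or exactly two of them are not, and the two corresponding $\eta_i$
are multiples of the same $\mu=\sqrt{\lambda-\lambda_0}$.

{\it Step 3.} Let all $r_i$ be integers. By \ref{a_cont} we can make
$r_\infty\in\{0,1\}$ and the other $r_i$ zero. If $r_\infty=0$, or if
$\eta_\infty$ is constant, then $S$ is affine in $\lambda$. This is family I.

Otherwise put $\omega=-\eta_\infty/2$ in the Gauss case, so that the
coefficient of $z^2$ in $S$ is $\omega^2-\omega$. In the Gauss, Kummer and
Weber cases alike we now have
\[
S=\lambda R+T+\omega A,\qquad R,T\in\C[z],\quad \deg R=2,\quad \deg T\le2,
\]
and $\omega^2$ is the coefficient of $z^2$ in $\lambda R+T$. Write
$R=(z-a)R_2$, and put $B=\sqrt{T(a)}$ and $R_3=(T-B^2)/(z-a)$. Then $S$ is the
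polynomial attached to family II in Lemma \ref{l_models}.

{\it Step 4.} Let two of the $r_i$ lie in $\frac12+\Z$. After permuting the
singular points, they are $r_0$ and $r_\infty$. By \ref{a_cont} and a change of
sign of the exponent at $0$, we reach
\[
(r_0,r_1,r_\infty)=(-\tfrac12,0,-\tfrac12)\qquad\text{or}\qquad
(r_0,r_\infty)=(-\tfrac12,\tfrac12).
\]
The first two equations of \eqref{eq_IIIG} or \eqref{eq_IIIK} define $n_0$ and
$n_2$. The left side of the third is affine in $\mu^2$, so it defines $n_1$ and
$\gamma$. Thus $S$ is the polynomial attached to family III.

In Steps 3 and 4 the non-vanishing conditions of Definition \ref{def_models}
hold. Otherwise $c=0$, and $H$ would be the Liouvillian equation
$(D+\beta)(D-\beta)F=0$. Finally \eqref{eq_lead} gives $R=A^2/z'^2$, so $x$ is
the canonical variable \eqref{eq_can} of the model operator. Lemma
\ref{l_models} now supplies the equivalence.
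\end{proof}

\begin{proof}[Proof of the first classification theorem]
Let $Y_t$ be solvable. By Lemmas \ref{l_red} and \ref{l_three}, $E$ is
equivalent to the equation of a model operator $\gen$. (The operator in Lemma
\ref{l_red} belongs to family I.) By Lemma \ref{l_darboux} we have
$\gen_Y\PP=\PP\gen$ for a nonzero differential operator $\PP$. Comparing
leading coefficients gives the first formula in \eqref{eq_main}.

Let $h_1,\dots,h_n$ be a basis of $\ker\PP$, and choose $f_1,f_2$ with
$\PP f_1=1$ and $\PP f_2=y$. These functions are linearly independent, and
$\gen$ maps them into $\ker\PP$. Since $\PP f$ is a fixed function times
$\Wr(h_1,\dots,h_n,f)$, the second formula follows.

Conversely, assume \eqref{eq_main} and put $\PP f=\Wr(h_1,\dots,h_n,f)$. The
operator $\PP\gen$ annihilates $\ker\PP$. So $\PP\gen=\tilde\gen\PP$ for a
second order operator $\tilde\gen$ with leading coefficient $A^2/R$. This
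operator annihilates $\PP f_1$ and $\PP f_2$, so its conjugate by $\PP f_1$
annihilates $1$ and $y$, and equals $\gen_Y$. For all but finitely many
$\lambda$, the solutions of \eqref{eq_Y} are therefore $\PP f/\PP f_1$ with
$\gen f=\lambda f$. Insert the formulas of Lemma \ref{l_models} and use $H$ to
remove the higher derivatives of $F$. The result has the form required in
Definition \ref{def_solv}.
\end{proof}

Call a model operator {\it generic} if $A=z(1-z)$ and the numbers
$\sqrt{R(0)}$, $\sqrt{R(1)}$ and $\sqrt{\partial_z^2R/2}$ are linearly
independent over $\Q$. Up to sign these are the residues of $dx$ at $0$, $1$
and $\infty$. In particular $R$ is then not a square, so it has two simple
zeros, both different from $0$ and $1$.

\begin{theorem}\label{t_second}
{\bf Second classification theorem.}
\begin{itemize}
\item[(i)] A driftless process is solvable if and only if its generator is
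obtained from a model operator by finitely many stochastic transformations and
dualities.
\item[(ii)] A process obtained in this way from a generic model operator cannot
be obtained from any model operator of another family.
\end{itemize}
\end{theorem}
\begin{proof}
Each family is closed under adding a constant to $\gen$. So (i) follows from
Lemmas \ref{l_darboux}, \ref{l_models}, \ref{l_red} and \ref{l_three}.

For (ii), let $\gen$ be generic, with variable $z$. Let $\tilde\gen$ be a model
operator, with variable $\tilde z$, whose canonical form is obtained from that
of $\gen$ by Darboux transformations. We must show that the two families are
the same.

{\it Step 1.} Let $\HH$ be the universal cover of $\C\setminus\{0,1\}$. By
\eqref{eq_sys} the eigenfunctions of $\gen$ are holomorphic on $\HH$. By
\eqref{eq_can} the canonical eigenfunctions $\psi$ therefore have two
properties:
\begin{itemize}
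\item[(a)] away from the zeros of $R$ they are meromorphic in $x$;
\item[(b)] at a zero of $R$, where $x=x_1$ say, $(x-x_1)^{1/6}\psi$ is
meromorphic in $(x-x_1)^{1/3}$.
\end{itemize}
A Darboux transformation preserves both properties. For $\lambda\ne\rho$ this
follows from the formula $\psi'-\psi h'/h$. For $\lambda=\rho$ it follows by
continuity of the local monodromy, since the singularities remain regular.

Thus the potential $\tilde V$ is nonconstant, and it continues along all paths
in $\HH$ with only algebraic singularities. The same holds for $\tilde z$,
because $\tilde V$ is an algebraic function of $\tilde z$. At a zero of $R$,
the value of $\tilde z$ is a singular point at finite $x$-distance, by (b). It
is therefore a zero of $\tilde R$. Here $\infty$ counts as a zero if
$\deg\tilde R<\deg\tilde A=2$.

{\it Step 2.} Take a loop which starts at a zero of $R$ and goes around one of
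$0,1,\infty$. The integral of $dx$ along it is $\pm2\pi i$ times the residue.
It is also an integral of $\sqrt{\tilde R}\,d\tilde z/\tilde A$ between zeros
of $\tilde R$. Twice such an integral is a period on the Riemann surface of
$\sqrt{\tilde R}$, which has genus zero. So it is $2\pi i$ times an integer
combination of residues. The residues of $\tilde\gen$ therefore span a space of
dimension three over $\Q$, and $\tilde\gen$ is generic too.

Now $\tilde z$ avoids $0,1,\infty$, which are at infinite distance. By (a) and
(b), $\tilde R(\tilde z)=0$ exactly where $R(z)=0$. Since both differentials
equal $dx$, the function $\tilde z$ is locally biholomorphic on $\HH$. It lifts
to a map $\HH\to\HH$, which has an inverse by symmetry.

{\it Step 3.} Both covering groups now lie in the group $\mathcal G$ of
automorphisms of $\HH$ which preserve $dx^2$. This group is discrete, because
it preserves the infinite discrete set of zeros of $R$. The loops around
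$0,1,\infty$ translate $x$ by incommensurable amounts, so the three cusps
remain inequivalent under $\mathcal G$. By the Gauss--Bonnet formula
$\HH/\mathcal G$ has area at least $2\pi$, which is the area of
$\C\setminus\{0,1\}$. So both covering groups equal $\mathcal G$, and
$\tilde z$ is a M\"obius function of $z$ which permutes $0,1,\infty$.

The Gauss equation attached to $\gen$ is not Liouvillian, by \ref{a_liou}. By
Lemmas \ref{l_rigid} and \ref{l_exp}, the two triples of exponents agree up to
order, signs and an integer vector with even sum. The same is true of their
averages over all branches in $\lambda$. By Lemma \ref{l_models} these averages
are, up to signs,
\[
(0,0,0),\qquad (0,0,1),\qquad (\tfrac12,0,\tfrac12)
\]
for families I, II and III. No two of these triples are so related.
\end{proof}

\begin{example}
In \eqref{eq_sm} take $B=0$, $R_1=z+1$ and $R_2=z+2$. The residues are
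$\sqrt2$, $\sqrt6$ and $1$. The natural scale is $y=\log\big(4z/(1-z)^2\big)$,
and
\[
\sigma^2(y)=\frac{2(z+1)}{z+2}=\frac{4}{3+(1+e^y)^{-1/2}},\qquad y\in\mathbb R .
\]
For each fixed $\lambda$, \eqref{eq_Y} is an equation solved in \cite{I3}. By
Theorem \ref{t_second}, no sequence of stochastic transformations and dualities
produces this martingale from a process of \cite{AK}.
\end{example}

\begin{example}
In family III take $\gamma=\lambda_0=0$ and $N(t)=1+t+\sqrt2\,t^2$. The
residues $1$, $\sqrt{2+2\sqrt2}$ and $\sqrt2$ are linearly independent over
$\Q$. We obtain the martingale on $\mathbb R$ with
\[
\sigma^2(y)=\frac{2N(t)}{N(-t)},\qquad y=\int\frac{2N(t)\,dt}{t(1-t^2)},
\qquad 0<t<1 .
\]
Its Green function is \eqref{eq_green} with $z=t^2$. It cannot be obtained from
family I or from family II.
\end{example}

\begin{remark}
The two theorems classify generators. For a real process the parameters and the
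intermediate operators may be complex. We have not determined which choices in
\eqref{eq_main} give a positive volatility on a prescribed interval, nor the
boundary behavior in general.
\end{remark}

\appendix

\section{Hypergeometric equations}\label{app}

The facts in \ref{a_list}--\ref{a_subs} are classical; see
\cite[Chapters 9, 10, 12, 13, 15]{NIST} and \cite{Ko}. Statements about
monodromy refer to a generic value of $\lambda$.

\subsection{The five equations}\label{a_list}
If $A\in\{z,1\}$ and $S$ does not depend on $z$, then $H$ is Liouvillian. The
other cases are as follows, with $\omega\ne0$. We call $\theta$ and $\theta_i$
the {\it exponents}. They are defined up to sign.

\begin{itemize}
\item {\it Gauss}: $A=z(1-z)$, $\theta_0^2=4S(0)$, $\theta_1^2=4S(1)$ and
$\theta_\infty^2=1+2\partial_z^2S$. The local solutions begin with
$z^{\pm\theta_0/2}$, $(1-z)^{\pm\theta_1/2}$ and $z^{(-1\pm\theta_\infty)/2}$.
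\item {\it Kummer}: $A=z$ and $S=\omega^2z^2+\omega\nu z+\theta^2/4$. One
solution is
$z^{\theta/2}e^{-\omega z}M(\frac{1+\theta+\nu}2,1+\theta,2\omega z)$. The
formal solutions at $\infty$ begin with $e^{\pm\omega z}z^{(-1\pm\nu)/2}$.
\item {\it Bessel}: $A=z$ and $S=\omega z+\theta^2/4$. One solution is
$I_\theta(2\sqrt{\omega z})$.
\item {\it Weber}: $A=1$ and $S=\omega^2(z-c)^2+\omega\nu$. The formal
solutions at $\infty$ begin with $e^{\pm\omega(z-c)^2/2}z^{(-1\pm\nu)/2}$.
\item {\it Airy}: $A=1$ and $\deg S=1$. The exponential factors at $\infty$ are
$\exp(\pm\int\sqrt S\,dz)$.
\end{itemize}

\subsection{Liouvillian cases}\label{a_liou}
A Gauss equation is Liouvillian if two exponents lie in $\frac12+\Z$. It is not
Liouvillian if all $\theta_i$ and all sums
$\theta_0\pm\theta_1\pm\theta_\infty$ are nonconstant, because its monodromy is
then irreducible, infinite and not dihedral. A Kummer equation is Liouvillian
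if $\nu+\theta$ or $\nu-\theta$ is an odd integer. A Bessel equation is
Liouvillian if $\theta\in\frac12+\Z$. The monodromy at $0$ of a non-Liouvillian
Kummer or Bessel equation is not scalar.

\subsection{Contiguity}\label{a_cont}
The following shifts replace a non-Liouvillian equation by one which is
equivalent to it over $\overline{k(z)}$:
\begin{itemize}
\item a shift of $(\theta_0,\theta_1,\theta_\infty)$ in the Gauss case, or of
$(\theta,\nu)$ in the Kummer case, by an integer vector with even sum;
\item a shift of $\theta$ by an integer in the Bessel case;
\item a shift of $\nu$ by an even integer in the Weber case.
\end{itemize}

\subsection{Substitutions}\label{a_subs}
The following hold up to an algebraic factor in $F$.
\begin{itemize}
\item M\"obius maps which permute $0,1,\infty$ permute the Gauss exponents.
Rescaling $z$ if $A=z$, and affine maps if $A=1$, preserve the kind of the
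equation.
\item In the variable $(1+\sqrt z)/2$, the Gauss equation with exponents
$(\frac12,\theta_1,\theta_\infty)$ becomes the one with exponents
$(\theta_1,\theta_1,2\theta_\infty)$.
\item In the variable $\sqrt z$, Bessel equations become the Kummer equations
with $\nu=0$, and Kummer equations with $\theta=\frac12$ become the Weber
equations with $c=0$.
\item In the variable $z^{1/3}$, Bessel equations with $\theta=\frac13$ become
the Airy equations with $S(0)=0$.
\end{itemize}

\subsection{A converse to contiguity}

\begin{lemma}\label{l_exp}
Let $H$ and $\tilde H$ be non-Liouvillian equations of the same kind in the same
variable $z$, equivalent over $\overline{k(z)}$. Then the following hold, with
integers $\ell_i$ and $\epsilon=\pm1$.
\begin{itemize}
\item Gauss: $\tilde\theta_i=\pm\theta_i+\ell_i$, and
$\ell_0+\ell_1+\ell_\infty$ is even.
\item Kummer: $\tilde\theta=\pm\theta+\ell_0$, $\tilde\omega=\epsilon\omega$,
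$\tilde\nu=\epsilon\nu+\ell_\infty$, and $\ell_0+\ell_\infty$ is even.
\item Weber: $\tilde c=c$, $\tilde\omega=\epsilon\omega$,
$\tilde\nu=\epsilon\nu+\ell_\infty$, and $\ell_\infty$ is even.
\item Airy: $\tilde S=S$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the equivalence as $\chi U_0$, as in Lemma \ref{l_sign}. The rational
function $\chi^2$ has even order at each ordinary point, since the solutions of
both equations are single valued there. So its orders $j_i$ at the singular
points have an even sum. At a singular point, multiplication by $\chi U_0$
preserves the exponential factor of a formal solution and changes the power of
the local coordinate by an element of $j_i/2+\Z$. Comparison with \ref{a_list}
gives the stated relations, with $\ell_i\equiv j_i\pmod2$.
\end{proof}

\end{document}
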